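\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\eps}{\varepsilon}
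\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\cont}{cont}
\DeclareMathOperator{\Mat}{Mat}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{The multiplication table of a ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Mathematics Subject Classification: Primary 11N25; Secondary 11C20, 11R52}

\begin{abstract}
Let $R$ be any ring whose additive group is $\ZZ^d$. We find the order of
magnitude of the number of distinct products of $k$ elements of $R$ of size
at most $N$. The density of this table is comparable to the $r$-th power of the
density of the $k$-dimensional multiplication table of the integers, where $r$
is the number of maximal two-sided ideals of $R\otimes\QQ$. The same holds uniformly for
tables with arbitrary side lengths. This gives the order of the multiplication table
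for integer matrices, where even the power of $N$ was unknown, and for algebraic
integers, quaternions and group rings. It also gives the size of every product
set of Farey fractions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The multiplication table problem of Erd\H os \cite{E55,E60} concerns the
size of the set
\[
\cT(\bN)=\{n_1\cdots n_k : n_j\in\ZZ,\ 1\le n_j\le N_j\},\qquad \bN=(N_1,\ldots,N_k).
\]
Write $T(\bN)=\#\cT(\bN)$, and let
\[
\rho(\bN)=\frac{T(\bN)}{N_1\cdots N_k}
\]
be the density of the table. After work of Erd\H os and of Tenenbaum \cite{T},
it was shown by Ford \cite{F} for $k=2$, and by Koukoulopoulos \cite{K1} for
$k\ge3$, that
\begin{equation}\label{FK}
\rho(N,\ldots,N)\asymp_k \frac{1}{(\log N)^{\cE_k}(\log\log N)^{3/2}}\qquad (N\ge3),
\end{equation}
where
\[
\cE_k=Q\Big(\frac{k-1}{\log k}\Big),\qquad Q(u)=u\log u-u+1 .
\]
Thus $\cE_2=0.08607\ldots$. Tables with unequal sides are treated in \cite{K2},
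and Green and Sawhney \cite{GS} have announced an asymptotic formula for $T(N,N)$.
There are versions of \eqref{FK} with $k=2$ for rough integers \cite{FR}, for integers with
other restrictions on their prime factors \cite{S}, and for polynomials over a finite
field \cite{M}.

Two further variants involve the set $\cF_N=\{a/b: 1\le a\le b\le N\}$ of Farey
fractions. Answering a question of Shparlinski, Ford \cite{FR} deduced from his
theorem on rough integers that $\#(\cF_N\cF_N)\asymp N^4\rho(N,N)^2$. For sums,
Haynes and Homma \cite{HH} had obtained $\#(\cF_N+\cF_N)\asymp N^4\rho(N,N)$; see
\cite{K1} for more summands. Both problems are multiplication tables in a ring of
rank two. The ring is $\ZZ\times\ZZ$ for products and $\ZZ[X]/(X^2)$ for sums.

Much less is known when multiplication is not commutative. Let $W_{k,n}(N)$ be
the number of distinct products of $k$ integer $n\times n$ matrices with entries in
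$[-N,N]$. Afifurrahman \cite[Theorem 2.3]{A}, who posed the problem of estimating
this quantity, proved for $n\ge 2$ that
\[
W_{k,n}(N)\ge N^{n^2+(k-1)n+o(1)}\quad(k\ge2),\qquad
W_{k,n}(N)=o(N^{kn^2})\quad(k\ge 6),
\]
and conjectured that the second estimate also holds for $2\le k\le5$. We know of no
better bounds. For products of two $2\times2$ matrices they leave the range
from $N^{6+o(1)}$ to $O(N^8)$. The related divisor function for matrices is studied in
\cite{A,BKOSW}.

In this paper we treat all rings of finite rank at once. Rings are associative
and have an identity $1\ne0$.

\begin{thm}\label{mainthm}
Let $R$ be a ring whose additive group is isomorphic to $\ZZ^d$, and let $r$ be the
number of maximal two-sided ideals of $R\otimes\QQ$. Let $k\ge2$, let
$\Omega_1,\ldots,\Omega_k$ be bounded subsets of $R\otimes\RR$ with nonempty
interior, and put
\[
\cP(\bN)=\{a_1\cdots a_k : a_j\in R\cap N_j\Omega_j\ (1\le j\le k)\}.
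\]
There is a constant $N_0$ such that the following hold uniformly for
$N_1,\ldots,N_k\ge N_0$.
\begin{enumerate}
\item[(i)] We have
\[
\#\cP(\bN)\asymp (N_1\cdots N_k)^d\,\rho(\bN)^r .
\]
\item[(ii)] If $d\ge2$, the number of lines $\QQ c$ with $c\in\cP(\bN)\setminus\{0\}$
has the same order of magnitude.
\end{enumerate}
The number $N_0$ and the implied constants depend only on $R$, $k$ and the sets $\Omega_j$.
\end{thm}

\begin{remark}
By \eqref{FK}, the table with equal sides has size
\begin{equation}\label{equal}
\#\cP(N,\ldots,N)\asymp\frac{N^{kd}}{(\log N)^{r\cE_k}(\log\log N)^{3r/2}} .
\end{equation}
The order of $\rho(\bN)$ is given in \cite{F,K2} for all $\bN$ when $k\le6$, so in
these cases Theorem~\ref{mainthm} is explicit for all side lengths. The proof does
not use the value of $\rho$. Its only input from the theory of divisors is that $\rho$
varies slowly (Lemma~\ref{slow}). The method gives orders of magnitude, and not
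asymptotic formulas.
\end{remark}

\begin{remark}
Equivalently, $r$ is the number of simple factors of the largest semisimple quotient
of $R\otimes\QQ$. So $r=1$ for every order in a number field or in a quaternion algebra,
and $r=n$ for the upper triangular $n\times n$ integer matrices. If $f$ is monic and
$R=\ZZ[X]/(f)$, then $r$ is the number of distinct irreducible factors of $f$. For
the group ring $\ZZ[G]$ of a finite group, $r$ is the number of conjugacy classes of
cyclic subgroups of $G$.
\end{remark}

We record two consequences. The first solves the matrix problem, and in particular
proves Afifurrahman's conjecture. The logarithmic factors turn out not to depend on the size of the
matrices.

\begin{cor}\label{matrices}
For fixed $k\ge2$ and $n\ge1$, and all $N\ge3$,
\[
W_{k,n}(N)\asymp\frac{N^{kn^2}}{(\log N)^{\cE_k}(\log\log N)^{3/2}} .
\]
The same holds if the entries of the factors are restricted to $[1,N]$.
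\end{cor}

\begin{proof}
The algebra $\Mat_n(\QQ)$ is simple. Apply \eqref{equal} with $d=n^2$, $r=1$, and
$\Omega_j$ equal to $[-1,1]^{n^2}$ or $(0,1]^{n^2}$. The range $3\le N<N_0$ is
trivial.
\end{proof}

The second extends the results on Farey fractions to any number of factors of any
orders. It also accounts for the different powers of $\rho$ in the two problems.

\begin{cor}\label{Farey}
For fixed $k\ge2$ and all sufficiently large $N_1,\ldots,N_k$,
\[
\#(\cF_{N_1}\cdots\cF_{N_k})\asymp T(\bN)^2,\qquad
\#(\cF_{N_1}+\cdots+\cF_{N_k})\asymp N_1\cdots N_k\,T(\bN).
\]
\end{cor}

\begin{proof}
Use Theorem \ref{mainthm} (ii) with $\Omega_j=\{(a,b):0<a\le b\le1\}$. In
$\ZZ\times\ZZ$, where $r=2$, the line through $\prod_j(a_j,b_j)$ corresponds to
$\prod_j a_j/b_j$. In $\ZZ[X]/(X^2)$, where $r=1$, the line through
$\prod_j(b_j+a_jX)$ corresponds to $\sum_j a_j/b_j$.
\end{proof}

\subsection{Notation}
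Implied constants may depend on $k$, on the rings, fields and regions under discussion, and on
fixed choices of bases and orders. They never depend on $\bN$ or $\bX$. We write
$\bu\bX=(u_1X_1,\ldots,u_kX_k)$. The letter $p$ denotes a prime, and $\tau_k$ is the
$k$-fold divisor function. An \emph{ideal} of a number field $K$ is a nonzero ideal
$\fa$ of its ring of integers $\cO_K$. Its norm is $|\fa|$, and $\fp$ is always a prime ideal.
Each real vector space carries a fixed Euclidean norm $\|\cdot\|$, so that
$\|ab\|\ll\|a\|\,\|b\|$ for every product that occurs. The covolume of a lattice is
measured in its real span.

\subsection{Heuristics}\label{sec:heuristic}
Consider first $R=\Mat_n(\ZZ)$ and $k=2$. If $c=ab$ with $\|a\|,\|b\|\le N$, then
$\det c$ lies, up to sign, in an ordinary multiplication table of side $O(N^n)$. Were the determinant
evenly distributed, this would confine $c$ to a set of density about $\rho(N,N)$.
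Afifurrahman \cite{A} argues in this way, but loses a factor $\log N$ in counting
matrices of given determinant. We avoid such a loss by counting the right ideals $cR$
and their generators separately.

In the other direction, a factorization $|\det c|=\ell_1\ell_2$ into \emph{coprime}
parts determines the factorization $c=ab$, apart from the changes
$(a,b)\mapsto(au,u^{-1}b)$ by units. This principle is familiar from the arithmetic of
quaternions \cite[Chapter 5]{CS}. If $a$ is required to be well conditioned, only $O(1)$ units can occur.
So we choose one factorization for each entry of the ordinary table, and lift its two
factors to well-conditioned matrices in all possible ways. As in Ford's treatment of
Farey fractions \cite{FR}, the entries with large common factors are discarded by means of an upper bound for
the table.

A general ring has one reduced norm for each of the $r$ simple quotients of $R\otimes\QQ$,
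and each costs a factor $\rho$. The radical costs nothing. The reduced norms are
ideals in number fields, and so we also need the multiplication table for ideals. It
has the same density as that of $\ZZ$, because the $i$-th prime ideal has almost the same
size as the $i$-th prime.

\section{Preliminaries}\label{sec:prelim}

\begin{lem}[Koukoulopoulos]\label{slow}
Let $C\ge1$ and $\bX,\bY\in[3,\infty)^k$. If $X_j^{1/C}\le Y_j\le X_j^C$ for all $j$,
then $\rho(\bX)\asymp_C\rho(\bY)$.
\end{lem}

\begin{proof}
The hypothesis is preserved when both vectors are sorted into increasing order, so assume
that they are sorted. For $\by=(y_1,\ldots,y_{k-1})$, let $H(x,\by)$ count the $n\le x$ that are
divisible by some product $d_1\cdots d_{k-1}$ with $y_j<d_j\le2y_j$. By
\cite[Theorem 1.1]{K2},
\[
T(\bX)\asymp H\big(X_1\cdots X_k,(X_1/2,\ldots,X_{k-1}/2)\big),
\]
and likewise for $\bY$. By \cite[Corollary 1.8]{K2}, we have
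$H(x,\by)/x\asymp H(x',\by')/x'$ whenever $\log y_j\asymp\log y_j'$ for all $j$ and both
pairs satisfy $2^{k-1}y_1\cdots y_{k-1}\le x/y_{k-1}$. These conditions hold here.
\end{proof}

For $\bu\in(0,\infty)^k$ put $\lambda(\bu)=1+\sum_j|\log u_j|$. A table with a side
less than $1$ is empty.

\begin{lem}\label{div}
There is a constant $\kappa=\kappa(k)>0$ with the following properties. Let
$\bX\in[3,\infty)^k$ and $\bu\in(0,\infty)^k$.
\begin{enumerate}
\item[(a)] If $u_jX_j\ge1$ and $Y_j=\max(3,u_jX_j)$ for all $j$, then
\[
T(\bY)\ll u_1\cdots u_k\,\lambda(\bu)^\kappa\,T(\bX).
\]
\item[(b)] For every integer $q\ge1$,
\[
\#\{n\in\cT(\bu\bX): q\mid n\}\ll w(q)\,u_1\cdots u_k\,\lambda(\bu)^\kappa\,T(\bX),
\]
where $w$ is the multiplicative function with
$w(p^\nu)=\tau_k(p^\nu)(1+\nu\log p)^\kappa p^{-\nu}$.
\end{enumerate}
\end{lem}

\begin{proof}
In (a), the numbers $\log X_j$ and $\log Y_j$ exceed $1$ and differ by at most
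$|\log u_j|$. Their ratio therefore lies between $1/\lambda(\bu)$ and $\lambda(\bu)$. We can pass
from $\bX$ to $\bY$ inside $[3,\infty)^k$ in $O(1+\log\lambda(\bu))$ steps, each of
which changes every logarithm by a factor between $1/2$ and $2$. Lemma \ref{slow} with $C=2$
gives $\rho(\bY)\ll\lambda(\bu)^\kappa\rho(\bX)$ for a suitable $\kappa$. Since
$Y_j\le3u_jX_j$, part (a) follows.

If $q\mid n_1\cdots n_k$, then $q=q_1\cdots q_k$ with $q_j\mid n_j$. Hence the count in (b)
is at most
\[
\sum_{q_1\cdots q_k=q}T(u_1X_1/q_1,\ldots,u_kX_k/q_k)
\ll \frac{\tau_k(q)(1+\log q)^\kappa}{q}\,u_1\cdots u_k\,\lambda(\bu)^\kappa\,T(\bX),
\]
by (a). The fraction on the right is at most $w(q)$.
\end{proof}

Next we fix notation for a finite-dimensional simple $\QQ$-algebra $B$. Write
$B=\Mat_m(D)$, where $D$ is a division algebra with center $K$, and put
\[
h=[K:\QQ],\qquad e^2=[D:K],\qquad n=me .
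\]
Then $\dim_\QQ B=hn^2$. Choose a maximal order $\Delta$ of $D$ and let
\[
\cO=\Mat_m(\Delta),\qquad V=D^m,\qquad \Lambda=\Delta^m .
\]
Elements of $V$ are columns, with $B$ acting on the left and $D$ on the right. The
following facts are standard; see \cite{R}.

\begin{enumerate}
\item[(F1)] The reduced norm $\nrd:B\to K$ is multiplicative, maps $\cO$ into $\cO_K$, and
is nonzero exactly on $B^\times$. Left multiplication by $a$ has $K$-determinant
$\nrd(a)^e$ on $V$ and $\nrd(a)^n$ on $B$. The function $N_{K/\QQ}\circ\nrd$ is a form of
degree $hn$ on $B$.
\item[(F2)] For each $\fp$, the completion $\cO_\fp$ is isomorphic to $\Mat_{m'}(\Delta')$.
Here $\Delta'$ is a possibly noncommutative discrete valuation ring whose residue field has
$|\fp|^{e'}$ elements, and $m'e'=n$. For all but finitely many $\fp$, the
$\cO_K$-algebra $\Delta/\fp\Delta$ is isomorphic to $\Mat_e(\cO_K/\fp)$.
\item[(F3)] If a finite $\cO_K$-module $M$ has composition factors $\cO_K/\fp_i$, its order
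ideal $\ord M=\prod_i\fp_i$ has norm $\#M$. If an invertible $K$-linear map $\phi$ sends an
$\cO_K$-lattice $L$ into itself, then $\ord(L/\phi L)=(\det\phi)\cO_K$.
\end{enumerate}
For $a\in\cO\cap B^\times$ we write $\fn(a)=\nrd(a)\cO_K$. By (F1) and (F3),
\begin{equation}\label{normsize}
[\cO:a\cO]=|\fn(a)|^n,\qquad |\fn(a)|\ll\|a\|^{hn}.
\end{equation}

Now let $R$ be as in Theorem \ref{mainthm}, let $A=R\otimes\QQ$, and let $J$ be the radical
of $A$. There is a surjective homomorphism
\[
\pi=(\pi_1,\ldots,\pi_r):A\longrightarrow B_1\times\cdots\times B_r
\]
with kernel $J$ and with each $B_i$ simple. The objects attached to $B_i$ receive the
subscript $i$, so that
\begin{equation}\label{dim}
d=\dim J+\sum_{i}h_in_i^2 .
\end{equation}
Fix an integer $t\ge1$ such that
\begin{equation}\label{t}
t\,\pi(R)\subseteq\cO_1\times\cdots\times\cO_r,\qquad
t\,(\cO_1\times\cdots\times\cO_r)\subseteq\pi(R).
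\end{equation}

For $a\in A\otimes\RR$, let $\cN(a)$ be the absolute value of the determinant of left
multiplication by $a$. It is nonzero exactly when $a$ is invertible, and it equals
$[R:aR]$ when $a\in R\cap A^\times$. Each composition factor of the left $A$-module $A$ is one of
the $V_i$. By (F1), there are nonnegative integers $\gamma_i$ such that
\begin{equation}\label{regnorm}
\cN(a)=\prod_i\big|N_{K_i/\QQ}(\nrd\pi_i(a))\big|^{\gamma_i}\quad(a\in A),
\qquad \sum_i\gamma_ih_in_i=d .
\end{equation}

\section{From integers to ideals}\label{sec:ideals}

For a number field $K$, define
\[
\cT_K(\bX)=\{\fa_1\cdots\fa_k : |\fa_j|\le X_j\ (1\le j\le k)\},\qquad
T_K(\bX)=\#\cT_K(\bX).
\]
We compare this table directly with the table of $\ZZ$.

\begin{lem}\label{transfer}
There is a constant $C_K\ge1$ such that, uniformly for $\bX\in[3,\infty)^k$,
\[
T_K(\bX)\ll T(\bX)\ll T_K(C_K\bX).
\]
\end{lem}

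\begin{proof}
Let $p_1<p_2<\cdots$ be the primes, and list the prime ideals $\fp_1,\fp_2,\ldots$ in order of
nondecreasing norm. The rule $\Phi(p_i)=\fp_i$ extends to a completely multiplicative bijection
$\Phi$ from the positive integers to the ideals of $K$. Put
\[
\eta_p=\Big|\log\frac{|\Phi(p)|}{p}\Big|,\qquad E(n)=\sum_{p^\nu\| n}\nu\eta_p .
\]
Then
\begin{equation}\label{distort}
\Big|\log\frac{|\Phi(a)|}{a}\Big|\le E(n)\qquad\text{whenever } a\mid n .
\end{equation}
By Landau's prime ideal theorem \cite{L}, the number of $\fp$ with $|\fp|\le x$ is
$\operatorname{li}(x)+O(x(\log x)^{-\kappa-2})$, and the same is true of the primes. At most $[K:\QQ]$
prime ideals share a norm. It follows that
$|\fp_i|=p_i+O(p_i(\log p_i)^{-\kappa-1})$, that is, $\eta_p\ll(\log p)^{-\kappa-1}$. Since
$\exp(1/2)<2$, we obtain
\begin{equation}\label{conv}
\sum_p\eta_p\sum_{\nu\ge1}\exp(\nu/2)\,w(p^\nu)\ll\sum_p\frac1{p\log p}<\infty .
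\end{equation}

We prove the second inequality of the lemma first. By Lemma \ref{div} (b) and \eqref{conv},
\[
\sum_{n\in\cT(\bX)}E(n)=\sum_p\sum_{\nu\ge1}\eta_p\,\#\{n\in\cT(\bX):p^\nu\mid n\}\ll T(\bX).
\]
So if $C_K$ is large enough, at least half of the $n\in\cT(\bX)$ have $E(n)\le\log C_K$.
For these $n$, \eqref{distort} shows that $\Phi(n)\in\cT_K(C_K\bX)$.

For the first inequality, choose $z$ so that $(k+1)\eta_p\le1/2$ for all $p>z$. Call an
integer \emph{rough} if all its prime factors exceed $z$. Given $\fa_1\cdots\fa_k$ with
$|\fa_j|\le X_j$, write $\fa_j=\Phi(s_jb_j)$, where $b_j$ is rough and $s_j$ has no prime factor
exceeding $z$. Let $b=b_1\cdots b_k$ and $v=\lceil E(b)\rceil$. By \eqref{distort},
\begin{equation}\label{bcond}
b\in\cT(\bu\bX),\qquad E(b)>v-1,\qquad\text{where } u_j=\frac{\exp(v)}{|\Phi(s_j)|}.
\end{equation}
The product $\fa_1\cdots\fa_k$ is determined by $s_1,\ldots,s_k$ and $b$.

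For rough $b$ we have $\exp((k+1)E(b))=\sum_{q\mid b}g(q)$, where $g$ is multiplicative and
supported on rough integers, and for $p>z$
\[
0\le g(p^\nu)=\exp((k+1)\nu\eta_p)-\exp((k+1)(\nu-1)\eta_p)\le(k+1)\eta_p\exp(\nu/2).
\]
By \eqref{conv}, the series $\sum_qg(q)w(q)$ converges. Fix $s_1,\ldots,s_k$ and $v$. By Lemma
\ref{div}~(b), the number of rough $b$ satisfying \eqref{bcond} is at most
\begin{multline*}
\exp(-(k+1)(v-1))\sum_qg(q)\,\#\{b\in\cT(\bu\bX):q\mid b\}\\
\ll T(\bX)\,\frac{(1+v)^\kappa}{\exp(v)}\prod_{j=1}^k\frac{(1+\log|\Phi(s_j)|)^\kappa}{|\Phi(s_j)|}.
\end{multline*}
The sum over $v\ge0$ converges. So does the sum over each $s_j$, because the ideals $\Phi(s_j)$ are composed of a
fixed finite set of prime ideals. Hence $T_K(\bX)\ll T(\bX)$.
\end{proof}

\begin{lem}\label{idealdiv}
Let $\eps>0$. Uniformly for $\bX\in[3,\infty)^k$, $Y\ge1$ and ideals $\fq$,
\[
\#\Big\{\fn\in\cT_K(\bX):\ \fq\mid\fn,\ |\fn|\le\frac{X_1\cdots X_k}{Y}\Big\}
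\ll_\eps\frac{T(\bX)}{(Y|\fq|)^{1-\eps}} .
\]
\end{lem}

\begin{proof}
We may assume that $\eps<1$. Lemmas \ref{transfer} and \ref{div} (a) give
\[
T_K(\bu\bX)\ll u_1\cdots u_k\,\lambda(\bu)^\kappa\,T(\bX)\qquad(\bu\in(0,\infty)^k).
\]
Let $\fn=\fa_1\cdots\fa_k$ be one of the ideals being counted. Define integers $v_j\ge0$ by
$2^{-v_j-1}X_j<|\fa_j|\le2^{-v_j}X_j$. Their sum $v$ satisfies $2^{v+k}\ge Y$. Also
$\fq=\fq_1\cdots\fq_k$ with $\fq_j\mid\fa_j$, and then $\fn/\fq\in\cT_K(\bu\bX)$ with
$u_j=2^{-v_j}/|\fq_j|$. There are $O_\eps(|\fq|^{\eps/2})$ such factorizations of $\fq$.
The count is therefore
\[
\ll_\eps T(\bX)\,\frac{|\fq|^{\eps/2}(1+\log|\fq|)^\kappa}{|\fq|}
\sum_{\substack{v\ge0\\2^{v+k}\ge Y}}\frac{(1+v)^{\kappa+k}}{2^v}
\ll_\eps\frac{T(\bX)}{(Y|\fq|)^{1-\eps}} .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{mainthm}: lower bounds}\label{sec:lower}

Our first lemma lifts an ideal to many well-conditioned elements of a simple algebra. It
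rests on the fact that most of the relevant sublattices have no very short vector. This is a weak form of the
equidistribution of Hecke points (compare \cite{COU}), and we prove it directly.

\begin{lem}\label{lift}
Let $B$ be a simple algebra, with the notation of Section \ref{sec:prelim}. There is an
integer $S\ge1$ such that the following holds for every $C\ge1$. Let $\fm$ be a squarefree ideal of $K$,
coprime to $S$, with $\sum_{\fp\mid\fm}1/|\fp|\le C$. Then there are $\gg_C|\fm|^{n-1}$ elements
$\alpha\in\cO\cap B^\times$ such that
\[
\|\alpha\|\ll_C|\fm|^{1/(hn)},\qquad
\fn(\alpha)=\fm\ft\ \text{ for an ideal $\ft$ with }\ |\ft|\ll_C1 .
\]
\end{lem}

\begin{proof}
Write $\FF_\fp=\cO_K/\fp$. By (F2), we can choose $S$ so that
$\Delta/\fp\Delta\cong\Mat_e(\FF_\fp)$ whenever $\fp\nmid S$. This identifies
$\Lambda/\fp\Lambda$ with the space of $n\times e$ matrices over $\FF_\fp$.

For each $\fp\mid\fm$ choose a hyperplane $H_\fp$ of $\FF_\fp^n$, independently and uniformly at
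random. Let $L$ be the set of $v\in\Lambda$ such that, for every $\fp\mid\fm$, all columns of $v$
modulo $\fp$ lie in $H_\fp$. This is a right $\Delta$-module. By the Chinese remainder theorem,
$\ord(\Lambda/L)=\fm^e$, and different choices of hyperplanes give different modules $L$. There are at least
$|\fm|^{n-1}$ choices. Put
\[
f=\dim_\QQ D=he^2,\qquad y=|\fm|^{1/(hn)} .
\]
Then $L$ has rank $mf$ over $\ZZ$, and $[\Lambda:L]=|\fm|^e=y^{mf}$.

We claim that if $\eps=\eps(C)>0$ is small enough, then with probability at least $1/2$ the lattice $L$
has no nonzero vector of length at most $\eps y$. As $D$ is a division algebra, every
nonzero $v\in V$ generates a lattice $v\Delta$ of rank $f$, and
\begin{equation}\label{cyclic}
\covol(v\Delta)\ll\|v\|^f .
\end{equation}
If $m=1$ and $0\ne v\in L$, this gives $y^f\ll\covol(L)\le\covol(v\Delta)\ll\|v\|^f$, which proves
the claim in that case.

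Suppose that $m\ge2$. By a \emph{line} we mean a subspace $W=vD$ with $0\ne v\in V$, and we write
$\Lambda_W=\Lambda\cap W$. If $\covol(\Lambda_W)\le U$, then by Minkowski's theorem $\Lambda_W$
contains a nonzero vector of length $O(U^{1/f})$. This vector determines $W$. Since $\Lambda$ has
$O(u^{mf})$ nonzero vectors of length at most $u$ for every $u>0$, we get
\begin{equation}\label{lines}
\#\{W:\covol(\Lambda_W)\le U\}\ll U^m\qquad(U>0).
\end{equation}

Fix a line $W$ and a prime $\fp\mid\fm$. The $\cO_K$-module $\Lambda/\Lambda_W$ is torsion-free, so
$\Lambda_W$ is a direct summand of $\Lambda$ of rank $e^2$ over $\cO_K$. Its image in $\Lambda/\fp\Lambda$ is thus a right
$\Mat_e(\FF_\fp)$-submodule of dimension $e^2$. Such a submodule consists of all matrices whose columns lie in
some $e$-dimensional subspace $W_\fp$ of $\FF_\fp^n$. The probability that $W_\fp\subseteq H_\fp$ is
\[
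\frac{|\fp|^{n-e}-1}{|\fp|^n-1}\le|\fp|^{-e}.
\]
Let $\fm_2$ be the product of the $\fp\mid\fm$ with $W_\fp\subseteq H_\fp$, and let $\fm_1=\fm/\fm_2$. Then
$[\Lambda_W:L\cap W]=|\fm_1|^e$. If $L\cap W$ contains a nonzero $v$ with $\|v\|\le\eps y$, then
\eqref{cyclic} gives
\[
|\fm_1|^e\covol(\Lambda_W)=\covol(L\cap W)\le\covol(v\Delta)\ll(\eps y)^f .
\]
We now sum over the factorizations of $\fm$ and over $W$. By \eqref{lines}, the probability that $L$ contains a nonzero vector
of length at most $\eps y$ is
\[
\ll\sum_{\fm_1\fm_2=\fm}\bigg(\frac{(\eps y)^f}{|\fm_1|^e}\bigg)^{m}\frac1{|\fm_2|^{e}}
=\eps^{mf}\sum_{\fm_1\mid\fm}\frac1{|\fm_1|^{e(m-1)}}\le\eps^{mf}\exp(C).
\]
This proves the claim.

Consider any $L$ with no such vector. By Minkowski's second theorem, all its successive minima are
$O_C(y)$. Hence $L$ contains a $D$-basis $v_1,\ldots,v_m$ of $V$ with $\|v_i\|\ll_Cy$. Let
$\alpha\in\cO\cap B^\times$ be the matrix with these columns. Then $\|\alpha\|\ll_Cy$. Moreover
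$\alpha\Lambda=\sum_iv_i\Delta$ is a sublattice of $L$ of covolume $O_C(y^{mf})$, so
$[L:\alpha\Lambda]\ll_C1$. By (F1) and (F3),
\[
\fn(\alpha)^e=\ord(\Lambda/\alpha\Lambda)=\fm^e\ord(L/\alpha\Lambda),
\]
and so $\fn(\alpha)=\fm\ft$ with $\ft$ integral and $|\ft|\ll_C1$. Finally, a given $\alpha$
arises from only $O_C(1)$ modules $L$, since $L$ contains $\alpha\Lambda$ with bounded index.
\end{proof}

The next lemma shows that a factorization into well-conditioned elements with nearly coprime
norms is nearly unique. It holds in $R$ itself, whether or not $A$ is semisimple.

\begin{lem}\label{rigid}
Let $C\ge1$ and $c\in R$. Let $\ell_1,\ldots,\ell_k$ be positive integers with
$\gcd(\ell_j,\ell_{j'})\le C$ for $j\ne j'$. Then there are $O_C(1)$ tuples
$(a_1,\ldots,a_k)\in R^k$ such that
\[
a_1\cdots a_k=c,\qquad\cN(a_j)=\ell_j,\qquad\|a_j\|\le C\ell_j^{1/d}\qquad(1\le j\le k).
\]
\end{lem}

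\begin{proof}
Put $I=cR+\ell_1R$ and $g=\gcd(\ell_1,\ell_2\cdots\ell_k)\le C^{k-1}$. These do not depend on the
tuple. Since $[R:a_1R]=\ell_1$, we have $I\subseteq a_1R$. The group $a_1R/I$ is killed by $\ell_1$. It is also a
quotient of $a_1R/cR\cong R/a_2\cdots a_kR$, which has order $\ell_2\cdots\ell_k$. Therefore
\[
I\subseteq a_1R\subseteq g^{-1}I ,
\]
and there are $O_C(1)$ possibilities for the lattice $a_1R$.

Suppose that the first entries $a_1$ and $a_1'$ of two tuples give the same lattice. Then $a_1^{-1}a_1'\in R$. The matrix of
left multiplication by $a_1$ has entries $O_C(\ell_1^{1/d})$ and determinant $\pm\ell_1$. By Cramer's
rule, its inverse has entries $O_C(\ell_1^{-1/d})$, so $\|a_1^{-1}a_1'\|\ll_C1$. Thus there are $O_C(1)$
possibilities for $a_1$. Each determines $a_2\cdots a_k=a_1^{-1}c$, and the lemma follows by
induction on $k$, the case of one factor being trivial.
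\end{proof}

Now let $\bN\in[3,\infty)^k$, and set
\[
Z=N_1\cdots N_k,\qquad X_{ij}=C_{K_i}N_j^{h_in_i},\qquad\bX_i=(X_{i1},\ldots,X_{ik}).
\]
By Lemmas \ref{slow} and \ref{transfer},
\begin{equation}\label{tablesize}
T_{K_i}(\bX_i)\asymp T(\bX_i)\asymp Z^{h_in_i}\rho(\bN).
\end{equation}
From now on $S$ is the product of the integers that Lemma \ref{lift} attaches to $B_1,\ldots,B_r$.
For a tuple $(\fn_1,\ldots,\fn_r)\in\prod_i\cT_{K_i}(\bX_i)$, define
\[
P=|\fn_1|\cdots|\fn_r|,\qquad s=\prod_{\substack{p^\nu\|P\\ \nu\ge2\text{ or }p\mid S}}p^\nu .
\]

\begin{lem}\label{good}
There is a constant $C$ such that at least half of these tuples satisfy
\begin{equation}\label{goodcond}
s\le C,\qquad\sum_{p\mid P}\frac1p\le C,\qquad|\fn_i|\ge\frac{X_{i1}\cdots X_{ik}}{C}\quad(1\le i\le r).
\end{equation}
\end{lem}

\begin{proof}
Choose the $\fn_i$ independently and uniformly at random. We show that each condition fails with a
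probability that tends to $0$ as $C\to\infty$, uniformly in $\bN$. By \eqref{tablesize} and
Lemma~\ref{idealdiv} with $\eps=1/4$, the third condition fails with probability $O(C^{-3/4})$. For the same reason, any ideal
$\fq$ of $K_i$ divides $\fn_i$ with probability $O(|\fq|^{-3/4})$. In particular
$\sum_{p\mid P}1/p$ has mean $\ll\sum_pp^{-7/4}\ll1$, which deals with the second condition.

If $s=s_0$, then there are divisors $\fq_i\mid\fn_i$ with $|\fq_1|\cdots|\fq_r|=s_0$. The number of
tuples of ideals with this product of norms is $O(s_0^{1/20})$. So the event $s=s_0$ has probability
$O(s_0^{-7/10})$. Every possible $s_0$ is a divisor of $S$ times a squarefull number, and the sum of
$s_0^{-7/10}$ over such numbers converges. This deals with the first condition.
\end{proof}

Fix this $C$, and call a tuple \emph{good} if it satisfies \eqref{goodcond}. We complete the proof of the lower
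bounds in four steps.

\subsection{Constructing the products}
For each good tuple, fix one factorization $\fn_i=\fa_{i1}\cdots\fa_{ik}$ with $|\fa_{ij}|\le X_{ij}$ for every $i$.
By \eqref{goodcond}, we also have $|\fa_{ij}|\ge X_{ij}/C$. Let $\fm_{ij}$ be the largest divisor of
$\fa_{ij}$ that is coprime to $s$. Then
\begin{equation}\label{mij}
|\fm_{ij}|\asymp N_j^{h_in_i},\qquad\prod_{i,j}|\fm_{ij}|=\frac Ps\ \text{ is squarefree and coprime to } S .
\end{equation}
Thus $\fm_{ij}$ is a product of prime ideals whose norms are distinct primes dividing $P$, and it satisfies the hypotheses of
Lemma \ref{lift}. Choose any $\alpha_{ij}\in\cO_i$ supplied by that lemma, so that
\[
\|\alpha_{ij}\|\ll N_j,\qquad\fn(\alpha_{ij})=\fm_{ij}\ft_{ij},\qquad|\ft_{ij}|\ll1 .
\]
There are $\gg N_j^{h_in_i(n_i-1)}$ choices for $\alpha_{ij}$. Next choose $u_j$ from a set of
$\gg N_j^{\dim J}$ elements of $R\cap J$ of length $O(N_j)$. For the moment any such set will do, and it may depend
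on the $\alpha_{ij}$. Fix an additive map $\sigma:\pi(R)\to R$ with $\pi\circ\sigma$ the identity. By \eqref{t}, we may define
\[
a_j=\sigma(t\alpha_{1j},\ldots,t\alpha_{rj})+u_j\in R,\qquad c=a_1\cdots a_k .
\]
By \eqref{tablesize}, Lemma \ref{good} and \eqref{dim}, the total number of choices of the good tuple, the
$\alpha_{ij}$ and the $u_j$ is
\begin{equation}\label{choices}
\gg Z^{\dim J}\prod_{i=1}^r\Big(Z^{h_in_i}\rho(\bN)\,Z^{h_in_i(n_i-1)}\Big)=Z^d\rho(\bN)^r .
\end{equation}
Put $\ell_j=\cN(a_j)$. By \eqref{regnorm}, $\ell_j$ is a bounded positive integer multiplied by
$\prod_i|\fm_{ij}|^{\gamma_i}$. So \eqref{mij} gives
\begin{equation}\label{aj}
\|a_j\|\ll N_j,\qquad\ell_j\asymp N_j^d,\qquad\gcd(\ell_j,\ell_{j'})\ll1\quad(j\ne j').
\end{equation}

\subsection{Each product arises $O(1)$ times}
The element $c$ determines the ideals
\[
\fn(t^{-k}\pi_i(c))=\prod_j\fm_{ij}\ft_{ij}\qquad(1\le i\le r).
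\]
We recover $\fn_i$ from this ideal by dividing by $\prod_j\ft_{ij}$ and multiplying by an ideal of norm at most
$s$. Both have bounded norm, so there are $O(1)$ possibilities for the good tuple. That tuple determines the
$\fm_{ij}$, which leaves $O(1)$ possibilities for $(\ell_1,\ldots,\ell_k)$. By \eqref{aj} and
Lemma~\ref{rigid}, there are then $O(1)$ possibilities for $(a_1,\ldots,a_k)$. These in turn determine the
$\alpha_{ij}$ and the $u_j$. In view of \eqref{choices}, we have constructed $\gg Z^d\rho(\bN)^r$
distinct products $c$.

\subsection{Counting lines}
In this step $d\ge2$. For nonzero $a\in R$, let $\cont(a)$ be the largest integer $q$ with $a\in qR$. We first
arrange that $\cont(a_j)\ll1$.

Suppose that $A/J\ne\QQ$, so that $H=\sum_ih_in_i\ge2$. Let $q=\cont(a_j)$. By \eqref{t}, we have
$t^2\alpha_{ij}/q\in\cO_i$ for all $i$. Taking norms, we see that $q^H$ divides
\[
t^{2H}\prod_i|\ft_{ij}|\cdot\prod_i|\fm_{ij}| .
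\]
The last product is squarefree, so $q$ divides $t^{2H}\prod_i|\ft_{ij}|$ and is bounded.

Suppose instead that $A/J=\QQ$. Then $J\ne0$ and $R=\ZZ\oplus(R\cap J)$. We may take $t=1$ and
$a_j=\alpha_{1j}+u_j$. Here $\alpha_{1j}$ is an integer with $|\alpha_{1j}|\asymp N_j$, and
$\sum_{p\mid\alpha_{1j}}1/p\ll1$ by \eqref{goodcond}. In a fixed basis of $R\cap J$, let $u_j$ run over the vectors with all
coordinates in $[1,|\alpha_{1j}|]$ and with first coordinate coprime to $\alpha_{1j}$. There are
$\gg N_j^{\dim J}$ of these, and each gives $\cont(a_j)=1$.

Since $\ell_jR\subseteq a_jR$, we have $\ell_ja_j^{-1}\in R$ for all $j$. Solving $c=a_1\cdots a_k$ for $a_j$, we find that
$\cont(c)$ divides $\cont(a_j)\prod_{j'\ne j}\ell_{j'}$. For each prime $p$, apply this with an index $j$ for
which $\ell_j$ contains the highest power of $p$. The result is that
\[
\cont(c)\ \text{ divides }\ \prod_j\cont(a_j)\prod_{j<j'}\gcd(\ell_j,\ell_{j'})\ll1 .
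\]
A line contains only $O(1)$ elements of $R$ of bounded content. So our products span
$\gg Z^d\rho(\bN)^r$ distinct lines.

\subsection{Moving the factors into the regions}
By \eqref{aj}, the tuples $(a_1/N_1,\ldots,a_k/N_k)$ lie in a fixed compact subset $\mathcal{C}$ of
$((A\otimes\RR)^\times)^k$. Let $(\omega_1,\ldots,\omega_k)\in\mathcal{C}$ and put $g_0=1$. As $A^\times$ is dense
in $A\otimes\RR$, we can choose $g_1,\ldots,g_k\in A^\times$ in turn so that
$g_{j-1}^{-1}\omega_jg_j$ lies in the interior of $\Omega_j$ for every $j$. The same choice works in a
neighborhood of $(\omega_1,\ldots,\omega_k)$. Hence finitely many tuples $(g_1,\ldots,g_k)$ suffice for all of
$\mathcal{C}$. Choose an integer $t'\ge1$ such that $t'g_{j-1}^{-1}Rg_j\subseteq R$ for all of these tuples and all $j$.

One of the tuples works for a positive proportion of our products $c$. For these products,
\[
a_j'=t'g_{j-1}^{-1}a_jg_j\in R\cap t'N_j\Omega_j,\qquad a_1'\cdots a_k'=(t')^kcg_k .
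\]
The map $c\mapsto(t')^kcg_k$ is linear and injective. Thus $\#\cP(t'\bN)\gg Z^d\rho(\bN)^r$. When $d\ge2$, the same argument applies to
lines. Take $N_0=3t'$ and replace $\bN$ by $\bN/t'$. Since $\rho(\bN/t')\asymp\rho(\bN)$ by Lemma
\ref{slow}, we obtain the lower bounds in both parts of Theorem \ref{mainthm}.

\section{Proof of Theorem \ref{mainthm}: upper bounds}\label{sec:upper}

It is enough to prove the upper bound in part (i). We start with a simple algebra $B$, in the notation of
Section \ref{sec:prelim}, and write $b=\dim_\QQ B=hn^2$. The first lemma is a consequence of Hey's formula
\cite{H} for the zeta function of a maximal order. We include the short proof.

\begin{lem}\label{hey}
For every ideal $\fm$ of $K$, the number of right ideals $c\cO$ with $c\in\cO\cap B^\times$ and $\fn(c)=\fm$ is
\[
\ll|\fm|^{n-1}\sum_{\fq\mid\fm}|\fq|^{-1/2}.
\]
\end{lem}

\begin{proof}
Such a right ideal is determined by its completions at the primes dividing $\fm$. Let $\fp^\nu\|\fm$, use the
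notation of (F2), and put $q=|\fp|^{e'}$. By (F1) and (F3), the completion at $\fp$ is a right ideal of index
$|\fp|^{n\nu}=q^{m'\nu}$ in $\Mat_{m'}(\Delta')$. It therefore consists of all matrices whose columns lie in a right
submodule of $(\Delta')^{m'}$ of index $q^\nu$.

Let $s_l(\nu)$ be the number of right submodules of $(\Delta')^l$ of index $q^\nu$. Then $s_1(\nu)=1$. For
$l\ge2$, such a submodule is determined by its intersection with $(\Delta')^{l-1}$, which has index $q^\mu$ for some $\mu\le\nu$, and by
a lift of a fixed generator of its projection to the last coordinate. Modulo the intersection there are $q^\mu$
lifts. Hence $s_l(\nu)=\sum_{\mu\le\nu}q^\mu s_{l-1}(\mu)$, and by induction
\[
s_{m'}(\nu)\le q^{(m'-1)\nu}(1-1/q)^{-(m'-1)}\le|\fp|^{(n-1)\nu}(1-1/|\fp|)^{-n}.
\]
For all but finitely many $\fp$, the last factor is at most $1+|\fp|^{-1/2}$. The lemma follows on
multiplying over $\fp\mid\fm$.
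\end{proof}

A right ideal of small index may have many generators of a given size. For our purpose it suffices
to save a small power over the trivial bound.

\begin{lem}\label{generators}
Let $I$ be a right ideal of $\cO$ of finite index $\iota$, and let $Z\ge1$. Then
\[
\#\{c\in\cO:c\cO=I,\ \|c\|\le Z\}\ll(Z^b/\iota)^{1-1/b}.
\]
\end{lem}

\begin{proof}
Let $G$ be the set being counted, and assume that it is not empty. Fix a $\ZZ$-basis
$\omega_1,\ldots,\omega_b$ of $\cO$. For $c\in G$, the elements $c\omega_i$ form a basis of $I$ and have length $O(Z)$.
It follows that $\iota\ll Z^b$, and that $I$ has $O(Z^b/\iota)$ elements of length $O(Z)$. By Minkowski's theorem,
$I$ contains a nonzero $v$ with $\|v\|\ll\iota^{1/b}$. Put
\[
U=\lceil Z\iota^{-1/b}\rceil\asymp Z\iota^{-1/b},\qquad
\mathcal{U}=\Big\{\sum_iz_i\omega_i:z_i\in\ZZ,\ 0\le z_i<U\Big\}.
\]
We count the pairs $(c,z)\in G\times\mathcal{U}$ according to the value of $c'=c-vz$. This is an element of
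$I$ of length $O(Z)$, so it takes $O(U^b)$ values.

For $x\in B$, let $\delta(x)$ be the $\QQ$-determinant of left multiplication by $x$ on $B$. If $c\in G$, the nonzero right ideal
$c^{-1}vB$ of $B$ contains a nonzero idempotent $\theta=c^{-1}vz_0$. For $\xi\in\QQ$ we then have
\[
\delta(c+\xi vz_0)=\delta(c)\,\delta(1+\xi\theta)=\delta(c)(1+\xi)^{\dim_\QQ\theta B}.
\]
Consequently, for every $c'$ that occurs, $z\mapsto\delta(c'+vz)$ is a nonconstant polynomial of degree at most
$b$ in the coordinates of $z$. It takes the values $\pm\iota$ at no more than $2bU^{b-1}$ points of
$\mathcal{U}$. Every $c\in G$ has $\delta(c)=\pm\iota$, so each $c'$ comes from $O(U^{b-1})$ pairs. Therefore
$U^b\,\#G\ll U^b\cdot U^{b-1}$, which is the stated bound.
\end{proof}

\subsection{Case I. Simple algebras}
Let $\bN\in[3,\infty)^k$ and $Z=N_1\cdots N_k$. We show that
\begin{equation}\label{simple}
\#\{a_1\cdots a_k:a_j\in\cO,\ \|a_j\|\le N_j\}\ll Z^b\rho(\bN).
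\end{equation}
Each product $c$ has $\|c\|\ll Z$. Those that are not invertible in $B$ are zeros of a fixed nonzero
polynomial, so they number $O(Z^{b-1})$. This is acceptable, because $\rho(\bN)\ge1/Z$.

If $c$ is invertible, then so are the $a_j$. By \eqref{normsize}, we have $\fn(c)\in\cT_K(\bX)$, where
$X_j=CN_j^{hn}$ and $C\ge1$ is a constant. Put $X=X_1\cdots X_k\asymp Z^{hn}$. Let $Y$ be one of $1,2,4,\ldots$, and
suppose that $X/(2Y)<|\fm|\le X/Y$. By \eqref{normsize} and Lemmas \ref{hey} and \ref{generators}, the number
of $c\in\cO$ with $\|c\|\ll Z$ and $\fn(c)=\fm$ is
\[
\ll|\fm|^{n-1}\bigg(\frac{Z^b}{|\fm|^n}\bigg)^{1-1/b}\sum_{\fq\mid\fm}|\fq|^{-1/2}
\ll\frac{Z^b}{X}\,Y^{1-1/(hn)}\sum_{\fq\mid\fm}|\fq|^{-1/2}.
\]
Lemma \ref{idealdiv}, with $\eps=1/(4hn)$, gives
\[
\sum_{\substack{\fm\in\cT_K(\bX)\\|\fm|\le X/Y}}\ \sum_{\fq\mid\fm}|\fq|^{-1/2}
\ll\frac{T(\bX)}{Y^{1-\eps}}\sum_{\fq}|\fq|^{-5/4}\ll\frac{T(\bX)}{Y^{1-\eps}} .
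\]
So the invertible products number
\[
\ll Z^b\rho(\bX)\sum_{Y=1,2,4,\ldots}Y^{-3/(4hn)}\ll Z^b\rho(\bN),
\]
where the last step uses Lemma \ref{slow}. This proves \eqref{simple}.

\subsection{Case II. General rings}
Let $c=a_1\cdots a_k\in\cP(\bN)$. The sets $\Omega_j$ are bounded, so $\|a_j\|\ll N_j$ and $\|c\|\ll Z$. By
\eqref{t}, $t^k\pi_i(c)$ is the product of the elements $t\pi_i(a_j)\in\cO_i$, which have length $O(N_j)$. By
\eqref{simple} and Lemma \ref{slow}, there are
\[
\ll\prod_{i=1}^r\big(Z^{h_in_i^2}\rho(\bN)\big)
\]
possibilities for $\pi(c)$. Two products with the same image differ by an element of $R\cap J$ of length $O(Z)$, and
there are $O(Z^{\dim J})$ such elements. By \eqref{dim}, we conclude that
\[
\#\cP(\bN)\ll Z^d\rho(\bN)^r .
\]
Together with Section \ref{sec:lower}, this proves Theorem \ref{mainthm}.

\end{document}
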